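# A short proof of the Q-MAP recovery theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jalali and Maleki showed that their quantized MAP (Q-MAP) estimator recovers a mixing stationary source from Gaussian measurements at any sampling rate above its k-th order information dimension. We give a one-page proof for the penalized and constrained estimators together. It uses Chebyshev's inequality, Markov's inequality and one Gaussian integral. It also removes their lower bound on the source distribution, which they conjectured to be unnecessary. Their printed statement for the constrained estimator ties two slack parameters together. We show that this makes it false, and we prove the corrected statement with a threshold that cannot be lowered in general.

## 1. The theorem and its history

### Setting

Logarithms are to base 2, and "w.h.p." means with probability tending to 1 as $n\to\infty$.

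Let $(X_i)$ be a stationary process with values in a bounded set $\mathcal X\subset\mathbb R$. It is *$\psi^*$-mixing* if $\psi^*(g)\to1$ as $g\to\infty$, where $\psi^*(g)$ is the least constant such that

$$P(E\cap F)\le\psi^*(g)P(E)P(F)$$

for all $j$, all $E\in\sigma(X_i:i\le j)$ and all $F\in\sigma(X_i:i\ge j+g)$.

Write $[t]_b=2^{-b}\lfloor2^bt\rfloor$, $\mathcal X_b=\{[t]_b:t\in\mathcal X\}$ and $M=|\mathcal X_b|=O(2^b)$. The signal is $x=(X_1,\dots,X_n)$, and $z=[x]_b$ is its coordinatewise quantization. We observe $y=Ax$, where $A$ is an $m\times n$ matrix of independent $N(0,1)$ entries, independent of $x$.

Fix $k\ge0$ and let $q(a\mid s)=P(z_{k+1}=a\mid z_1^k=s)$. If $s$ has probability zero, any convention with $\sum_a q(a\mid s)\le1$ will do. For $u\in\mathcal X_b^n$ define the cost

$$c(u)=\frac1{n-k}\sum_{i=k+1}^n\log\frac1{q(u_i\mid u_{i-k}^{i-1})}\in[0,\infty].$$

The $k$-th order upper information dimension is

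$$d=\limsup_{b\to\infty}\frac{H_b}{b},\qquad H_b=H(z_{k+1}\mid z_1^k).$$

The two forms of Q-MAP are the following problems over $u\in\mathcal X_b^n$:

$$\text{minimize }\ c(u)+\frac{\lambda}{n^2}\|Au-y\|^2, \tag{P}$$

$$\text{minimize }\ \|Au-y\|^2\ \text{ subject to }\ c(u)\le\gamma. \tag{C}$$

### Previous results

The main result of Jalali and Maleki [1, Theorems 4 and 5] is stated as follows. Suppose the source is $\psi^*$-mixing and, for some $f>0$,

$$P(X_1^{k+1}\in S)\ge f\,\mathrm{Leb}(S)\quad\text{for all measurable } S\subset\mathcal X^{k+1}\text{ of positive probability}. \tag{L}$$

For $r>1$ and $\delta>0$, take

$$b=\lceil r\log\log n\rceil,\quad \lambda=(\log n)^{2r},\quad \gamma=b(d+\delta),\quad m\ge(1+\delta)dn. \tag{1}$$

Then the solutions $\hat x$ of (P) and (C) satisfy $\|\hat x-x\|/\sqrt n\to0$ in probability. Here $d>0$ is understood, since otherwise (1) permits $m=0$.

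The proof in [1] is the only one I know of. To bound $c(z)$, it estimates the whole empirical distribution of $z$ on a growing alphabet, using a blocking and method-of-types theorem from [2]. It then applies continuity estimates for entropy and relative entropy, which is where (L) enters. It counts the competing vectors through their empirical entropy and a redundancy bound for Lempel–Ziv coding. It finishes with singular-value and chi-square tail bounds.

Jalali [3, Section III] restates the theorem for (P), with (L) replaced by a lower bound $fM^{-(k+1)}$ on nonzero block probabilities. She records the authors' conjecture that the condition can be dropped.

Related guarantees for other decoders appear in [2, 4]. Gutman and Śpiewak [5] show that no decoder recovers a $\psi^*$-mixing source at a rate below its mean information dimension.

### What is proved here

**Theorem 1.** *Let the source be bounded, stationary and $\psi^*$-mixing. Let $b=b_n\to\infty$, and let $m=m_n\ge\rho n$ for a constant $\rho$. Consider either*

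- *problem (P), with $4^{b-1}\le\lambda\le4^b$, $\ \rho>d$ and $0<\alpha<1-d/\rho$; or*
- *problem (C), with $\gamma=b(d+\eta)$ for some $\eta>0$, $\ \rho>d+\eta$ and $0<\alpha<1-(d+\eta)/\rho$.*

*Then w.h.p. a minimizer exists, and every minimizer $\hat x$ satisfies*

$$\|\hat x-x\|\le2^{-\alpha b}\sqrt n.$$

The main contribution is the proof in Section 2, which uses none of the machinery listed above. The theorem needs neither version of (L), so it settles the conjecture recorded in [3]. It also allows $b$ to grow at any rate.

**For (P),** Theorem 1 contains the statement of [1] exactly as printed. The parameters (1) satisfy $4^{b-1}<\lambda\le4^b$, and we take $\rho=(1+\delta)d$.

**For (C),** the printed statement needs a correction. Using the same $\delta$ twice in (1) lets the complexity budget $d+\delta$ exceed the sampling rate $(1+\delta)d$. The final union bound in [1] is at least $2^{b((d+2\delta)n-m)}$, so that proof requires $m>(d+2\delta)n$. Section 4 shows that the printed statement is false for every $\delta>0$. Theorem 1 proves both natural repairs:

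- Keep $m\ge(1+\delta)dn$, and use $\gamma=b(d+\eta)$ with any $0<\eta<\delta d$.
- Keep $\gamma=b(d+\delta)$, and use any sampling rate above $d+\delta$.

In particular, both estimators succeed at every sampling rate above $d$, which is the headline claim of [1] (its "Informal result 1").

The tools are classical. Step 1 below is the Chebyshev proof of the weak asymptotic equipartition property. Step 3 is a union bound weighted by a Kraft sum, as in Barron and Cover [6]. Haupt and Nowak [7] used such bounds for random projections. Comparing the minimizer with $z$ follows [1].

## 2. Proof of Theorem 1

In case (P), choose $\eta>0$ so small that $\alpha<1-(d+\eta)/\rho$. In case (C), set $\lambda=4^b$. In both cases put

$$\beta=\frac{\lambda(n-k)}{n^2},\qquad J(u)=(n-k)\,c(u)+\beta\|A(u-x)\|^2,\qquad t=nb(d+\eta)+m\sqrt b .$$

For large $n$ we have $4^{b-2}\le\beta n\le4^b$. We show that w.h.p. every minimizer has $J\le t$, while every vector far from $x$ has $J>t$.

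**Step 1: w.h.p. $c(z)\le b(d+\eta)$.**

The cost $c(z)$ is the average of the nonnegative variables $W_i=-\log q(z_i\mid z_{i-k}^{i-1})$. Each has mean $H_b\le\log M=O(b)$. Also

$$E\,2^{W_i}=\sum_sP(z_1^k=s)\sum_{a:\,q(a\mid s)>0}1\le M.$$

Hence $P(W_i>\log M+v)\le2^{-v}$ for $v\ge0$, and so $EW_i^2=O(b^2)$.

Let $g=\lceil\sqrt n\rceil$. If $|i-j|\ge k+g$, summing the mixing inequality over the values of $W_i$ and $W_j$ gives

$$E\,W_iW_j\le\psi^*(g)H_b^2. \tag{2}$$

The remaining pairs $(i,j)$ form an $O(g/n)$ fraction of all pairs, and each has covariance $O(b^2)$. Therefore

$$\operatorname{Var}c(z)\le O(b^2)\,\bigl(\psi^*(g)-1+g/n\bigr)=o(b^2).$$

Since $E\,c(z)=H_b\le b(d+\eta/2)$ for large $n$, Chebyshev's inequality proves the claim.

**Step 2: w.h.p. every minimizer has $J(\hat x)\le t$.**

Since $\|z-x\|^2\le n4^{-b}$, we have $E\,\beta\|A(z-x)\|^2\le\beta mn4^{-b}\le m$. By Markov's inequality and Step 1, w.h.p.

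$$\beta\|A(z-x)\|^2\le m\sqrt b\qquad\text{and}\qquad c(z)\le b(d+\eta).$$

In case (P), $\hat x$ minimizes $J$, so $J(\hat x)\le J(z)\le t$. In case (C), $z$ is feasible, so a minimizer exists and $\|A(\hat x-x)\|\le\|A(z-x)\|$. Together with $c(\hat x)\le\gamma$, this again gives $J(\hat x)\le t$.

**Step 3: w.h.p. no far vector has $J(u)\le t$.**

Call $u\in\mathcal X_b^n$ *far* if $\|u-x\|>2^{-\alpha b}\sqrt n$. Given $x$, the vector $A(u-x)$ has law $N(0,\|u-x\|^2I_m)$. So for far $u$,

$$E\bigl[2^{-\beta\|A(u-x)\|^2}\,\big|\,x\bigr]=\bigl(1+2\ln2\cdot\beta\|u-x\|^2\bigr)^{-m/2}\le2^{-m((1-\alpha)b-2)}.$$

Summing over $u_n,u_{n-1},\dots,u_{k+1}$ in that order gives

$$\sum_u2^{-(n-k)c(u)}=\sum_u\prod_{i=k+1}^nq(u_i\mid u_{i-k}^{i-1})\le M^k.$$

By Markov's inequality, these two bounds and $n\le m/\rho$,

$$
\begin{aligned}
P\bigl(J(u)\le t\text{ for some far }u\bigr)
&\le 2^t\,E\sum_{u\text{ far}}2^{-J(u)}\\
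&\le 2^t\,M^k\,2^{-m((1-\alpha)b-2)}\\
&\le 2^{-mb\,(1-\alpha-(d+\eta)/\rho-o(1))}\longrightarrow0 .
\end{aligned}
$$

By Steps 2 and 3, w.h.p. no minimizer is far. ∎

This completes the proof of the main theorem. It does not depend on anything below.

## 3. The other recovery claims of [1]

### Markov sources

The results of [1] are also asserted for *weak $\Psi_q^*$-mixing* stationary Markov chains. To define these, put

$$\Psi_1(b,g)=\sup_{v,a}\frac{P(z_{1+g}=a\mid X_1=v)}{P(z_1=a)},\qquad
\Psi_2(b)=\sup_{v,\ell,w}\frac{P(z_2^\ell=w\mid X_1=v)}{P(z_2^\ell=w\mid z_1=[v]_b)}.$$

The condition is that $\Psi_2(b_n)\to1$ and $\Psi_1(b_n,g_n)\to1$ for some $g_n=o(n)$.

Theorem 1 holds for these sources too, because mixing was used only in (2). Applying the Markov property at times $j-k$ and $j-k-g$ gives

$$P(z_{j-k}^j=w\mid X_1,\dots,X_{j-k-g})\le\Psi_1(b,g)\Psi_2(b)\,P(z_{j-k}^j=w).$$

So (2) holds with $g=g_n$ and with $\Psi_1\Psi_2$ in place of $\psi^*(g)$. The rest of the proof is unchanged.

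### Projected gradient descent

Step 1 also gives a short proof of the algorithmic guarantee [1, Theorem 6], again without (L). We use a standard fact [8, Theorem II.13].

**(G)** For $N\ge N'$, the singular values of an $N\times N'$ standard Gaussian matrix all lie within $\sqrt{N'}+v$ of $\sqrt N$, with probability at least $1-2e^{-v^2/2}$.

**Proposition 2.** *Take the source and $b$ as in Theorem 1. Let $\delta>0$, $m\ge80nb(d+\delta)$ and $y=Ax+\xi$, with independent noise $\xi\sim N(0,\sigma^2I_m)$. Starting from $x^{(0)}=0$, let $x^{(j+1)}$ be a point of $\{u\in\mathcal X_b^n:c(u)\le b(d+\delta)\}$ nearest to*

$$s^{(j)}=x^{(j)}+\tfrac1mA^T(y-Ax^{(j)}).$$

*Then w.h.p., for all $j$,*

$$\frac{\|x^{(j+1)}-z\|}{\sqrt n}\le0.9\,\frac{\|x^{(j)}-z\|}{\sqrt n}+3\cdot2^{-b}+\frac\sigma2\sqrt{\frac{b(d+3\delta)}m}.$$

In [1], the coefficient 3 is the larger quantity $2(2+\sqrt{n/m})^2$.

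*Proof.* Put $B=A^TA/m$. Since $m/n\to\infty$, (G) gives $\|I-B\|\le0.45$ w.h.p. By Step 1, $z$ is feasible w.h.p., and then $\|x^{(j+1)}-z\|\le2\|s^{(j)}-z\|$. Now

$$s^{(j)}-z=(I-B)(x^{(j)}-z)+B(x-z)+A^T\xi/m.$$

The first two summands give the first two terms of the bound. The quantity $2\|A^T\xi\|/(m\sqrt n)$ has mean square $4\sigma^2/m$. It therefore exceeds the last term with probability at most $16/(b(d+3\delta))\to0$. ∎

## 4. Why the statement for (C) must be corrected

**Proposition 3.** *Let $0<d\le\eta$, $\ d+\eta\le\frac12$ and $d+\frac34\eta<\rho<d+\eta$. There are a bounded i.i.d. source of information dimension $d$ satisfying (L), and an $\varepsilon>0$, with the following property. Take $k=0$, $m=\lceil\rho n\rceil$, $b=\lceil r\log\log n\rceil$ and any $\gamma\ge b(d+\eta)$. As $n\to\infty$ through the values for which $b$ is odd, w.h.p. every solution of (C) satisfies $\|\hat x-x\|>\varepsilon\sqrt n$.*

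Thus the threshold $d+\eta$ in Theorem 1 cannot be lowered in this range of parameters.

The proposition also refutes the printed statement for (C) at any given $\delta>0$. Take $\eta=\min(\delta,\frac14)$ and $d=\eta/(2+2\delta)$. Then $b(d+\delta)\ge b(d+\eta)$ and $\rho>\eta/2=(1+\delta)d$, so the proposition applies to the parameters (1).

*Proof.* We construct a feasible vector that fits $y$ better than every grid vector near $x$.

Fix $\tau\in(\rho,d+\eta)$. Let $S$ consist of the first $s=\lceil\tau n\rceil$ indices, and let $T$ be its complement. For large $n$ we have $|T|\ge s$ and $m\le n/2$. By (G), $\|A\|\le2\sqrt n$ w.h.p. Write $A_S$ and $A_T$ for the corresponding column submatrices.

**(a) A covering fact.** There is a constant $\kappa\in(0,1)$ such that w.h.p. both $A_S[-1,1]^S$ and $A_T[-1,1]^T$ contain the ball of radius $\kappa n$ about the origin. This is a form of Kashin's theorem, and we include the standard net argument.

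Let $G$ be $A_S$ or the first $s$ columns of $A_T$. For a unit vector $\theta$, the density of $G^T\theta$ is at most 1. The volume of the $\ell_1$ ball therefore gives

$$P(\|G^T\theta\|_1\le3\kappa n)\le\frac{(6\kappa n)^s}{s!}\le(6e\kappa/\tau)^s.$$

The unit sphere has a $\kappa$-net of size at most $(3/\kappa)^m$. Since $\tau>\rho$, the union bound over this net tends to zero if $\kappa$ is small. Moving $\theta$ by at most $\kappa$ changes $\|G^T\theta\|_1$ by at most $2\kappa n$. So w.h.p. $\|G^T\theta\|_1\ge\kappa n$ for all unit $\theta$. As $\|G^T\theta\|_1$ is the support function of $G[-1,1]^s$, the fact follows.

**(b) The source.** Fix an integer $R\ge5/\kappa$ and a power of two $h\le\kappa/8$. Put $D=h\mathbb Z\cap[-R,R]$. On $\mathcal X=[0,1)\cup D\cup\{4/3\}$, take the marginal law

$$d\cdot\mathrm{Unif}[0,1)+p\cdot\mathrm{Unif}(D)+(1-d-p)\,\delta_{4/3},$$

where the small constant $p\in(0,R^{-2}]$ is chosen in (d).

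All but boundedly many cells in $[0,1)$ have mass $d2^{-b}$, so $H_b=db+O(1)$. Condition (L) holds with $f=d$, and its variant in [3] also holds. Finally $EX_1^2<3$, so $\|x\|\le2\sqrt n$ w.h.p.

**(c) A feasible vector with small residual.** W.h.p. $\|A(x-\frac12\mathbf 1_S)\|\le5n$. By (a), this vector equals $A_Tv$ for some $v\in[-R,R]^T$. Round $v$ to $u_T\in D^T$. Then

$$\|A_T(v-u_T)\|\le2hn\le\kappa n/4.$$

Applying (a) again gives $w\in[\frac14,\frac34]^S$ with $A_Sw+A_Tu_T=y$.

Round the coordinates of $w$ to adjacent multiples of $2^{-b}$, independently and without bias. Each rounding has variance at most $4^{-b}/4$. So some outcome $u_S$ gives $u=(u_S,u_T)\in\mathcal X_b^n$ with

$$\|Au-y\|^2\le\tfrac14\,4^{-b}\|A_S\|_F^2\le\tfrac\eta4\,4^{-b}n^2. \tag{3}$$

The last inequality holds w.h.p., because $\|A_S\|_F^2/n^2\to\rho\tau<(d+\eta)^2\le\eta$ in probability.

Each coordinate in $S$ costs at most $b+\log(1/d)$ bits, and each coordinate in $T$ costs $O(1)$ bits. Hence $c(u)\le\tau b+O(1)\le\gamma$ for large $n$, and $u$ is feasible.

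**(d) Every nearby vector has a larger residual.** Let $a=[4/3]_b$. For odd $b$ we have $4/3-a=\frac23 2^{-b}$. For large $b$, every other point of $\mathcal X_b$ is at distance at least $h/3$ from $4/3$. Set $\varepsilon=h\sqrt p/3$.

W.h.p. the set $I_0=\{i:x_i=4/3\}$ has at least $(1-d-2p)n$ elements. Condition on such an $x$. If $u\in\mathcal X_b^n$ and $\|u-x\|\le\varepsilon\sqrt n$, then $I=\{i\in I_0:u_i=a\}$ omits at most $pn$ elements of $I_0$. There are at most $(e/p)^{pn}$ such sets $I$.

Fix one of them. Let $\Pi$ be the projection onto the orthogonal complement of the columns of $A$ outside $I$. Every $u$ giving this $I$ satisfies

$$\|A(u-x)\|^2\ge\|\Pi A(u-x)\|^2=\tfrac49\,4^{-b}\|\Pi A\mathbf 1_I\|^2.$$

Since $\Pi$ and $A\mathbf 1_I$ are independent, $\|\Pi A\mathbf 1_I\|^2$ has the law of $|I|\chi^2_\nu$, where

$$\nu=m-n+|I|\ge(\rho-d-3p)n.$$

Apply the bound $P(\chi^2_\nu\le(1-\zeta)\nu)\le e^{-\zeta^2\nu/4}$ from [9, Lemma 1] with $\zeta=p^{1/4}$. Since $p\ln(e/p)=o(\sqrt p)$ as $p\to0$, the union bound over $I$ tends to zero for small fixed $p$. So w.h.p. every $u\in\mathcal X_b^n$ within $\varepsilon\sqrt n$ of $x$ satisfies

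$$\|Au-y\|^2\ge\tfrac49(1-p^{1/4})(1-d-3p)(\rho-d-3p)\,4^{-b}n^2. \tag{4}$$

Our assumptions give $d\le\frac14$. As $p\to0$, the coefficient in (4) therefore tends to

$$\tfrac49(1-d)(\rho-d)>\tfrac49\cdot\tfrac34\cdot\tfrac34\,\eta=\tfrac\eta4.$$

Fix $p$ small enough that this coefficient also exceeds $\eta/4$. Then (3) and (4) show that w.h.p. no solution of (C) lies within $\varepsilon\sqrt n$ of $x$. ∎
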